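\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmAB}{Theorem}
\renewcommand{\thethmAB}{\Alph{thmAB}}
\newtheorem{corAB}[thmAB]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\np}{\mathbf{n}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\gra}{\operatorname{graph}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Engulfable diffeomorphisms and minimizing paths]
{Engulfable Hamiltonian diffeomorphisms and length minimizing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, on every closed symplectic manifold, the Hofer and
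spectral norms of a $C^1$-small Hamiltonian diffeomorphism equal the oscillation
of its generating function. Spaeth stated this formula for all engulfable
diffeomorphisms whose oscillation is less than half the minimal area of a
holomorphic sphere. An explicit example shows that statement to be false. It
becomes true if the oscillation is also bounded by the rationality constant, and
neither bound can be raised.
\end{abstract}
\maketitle

\section{Introduction}

We begin with an algebraic result, Proposition \ref{prop:loops}, which reduces
the minimality of a short path to the value of the spectral invariant of the
point class. That value is found by comparison with a fixed Morse function,
followed by a continuity argument. This gives Theorem \ref{thm:A} and the local
flatness of the Hamiltonian group, Corollary \ref{cor:B}. The proof uses only
standard properties of spectral invariants. It needs no thick and thin
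decomposition, local cap product or $\lambda$-homotopy.

Local flatness of the Hofer norm was discovered by Bialy and Polterovich
\cite{BP} for $\R^{2n}$. Lalonde and McDuff \cite{LM} and McDuff \cite{M1}
extended it to closed manifolds using nonsqueezing theorems, and Oh \cite{O3}
treated the spectral norm by analyzing Floer moduli spaces. These results concern
$C^1$-small maps. The main theorem of Spaeth \cite[Theorem B and Corollary C]{Sp}
replaces $C^1$-smallness by engulfability and a bound on the oscillation.

We do not prove that theorem at its stated strength, because it is false. See
Theorem \ref{thm:C}. What we prove is a corrected version with optimal constants,
together with the existence of a $C^1$-open neighborhood of minimizing paths on
every closed manifold, which is the result announced in the abstract of \cite{Sp}.

\subsection{Statement of Theorem \ref{thm:A}}

Let $(M,\omega)$ be closed and connected. We use the conventions
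$$
\omega(X_H,\cdot)=dH,\qquad H\#K=H+K\circ(\phi^t_H)^{-1},\qquad
\overline H=-H\circ\phi^t_H,
$$
and do not normalize Hamiltonians. Put $E^+(H)=\int_0^1\max H_t\,dt$. The Hofer
and spectral lengths are
$$
\|H\|=E^+(H)+E^+(\overline H),\qquad
\gamma(H)=\rho(H;1)+\rho(\overline H;1)\le\|H\|.
$$
Their infima over all $H$ with $\phi^1_H=\phi$ are the norms $\|\phi\|$ and
$\gamma(\phi)$.

Let $\sigma\in(0,\infty]$ be the supremum, over compatible almost complex
structures $J$, of the least area of a nonconstant $J$-holomorphic sphere. Let
$$
\lambda=\inf\{\omega(A) : A\in\pi_2(M),\ \omega(A)>0\}\in[0,\sigma]
$$
be the rationality constant.

A \emph{Darboux chart} is a symplectomorphism $\Phi:\U\to\V$ from a neighborhood
of the diagonal in $(M\times M,-\omega\oplus\omega)$ to a neighborhood of the
zero section in $(T^*M,d\Lambda)$, with $\Phi(x,x)=0_x$. Here $\Lambda$ is the
canonical one-form. Call a function $S$ \emph{admissible} if $\gra dS\subset\V$
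and $\Phi^{-1}(\gra dS)$ is the graph of a diffeomorphism, denoted $\phi_S$. As
in \cite{O3,Sp}, $\phi=\phi_S$ is \emph{engulfable} if $tS$ is admissible for
$0\le t\le1$, and $H^\phi$ denotes a Hamiltonian generating the path $\phi_{tS}$.

The assertion of \cite{Sp} is that $\osc S<\sigma/2$ implies
\begin{equation}\label{eq:main}
\gamma(\phi)=\|\phi\|=\|H^\phi\|=\osc S,
\end{equation}
and that for nondegenerate $\phi$ this number is also the homological area
$A(\phi;1)$. Write $\B_\delta=\{S:\|dS\|_{C^1}<\delta\}$.

\begin{thmAB}\label{thm:A}
Let $\phi=\phi_S$ be engulfable, possibly degenerate, with $\osc S\le\sigma/2$.
Then \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item $S\in\B_\delta$, where $\delta>0$ depends only on $(M,\omega)$ and $\Phi$;
\item $\osc S\le\lambda$.
\end{enumerate}
\end{thmAB}

When $\sigma\le2\lambda$, the condition in (2) is automatic, and \eqref{eq:main}
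holds exactly as claimed in \cite{Sp}. This covers surfaces, projective spaces
and all manifolds with $\omega|_{\pi_2(M)}=0$.

\begin{corAB}\label{cor:B}
For small $\delta$, the set $\{\phi_S:S\in\B_\delta\}$ is a $C^1$-open,
path-connected neighborhood of the identity in $\mathrm{Ham}(M,\omega)$. Each of
its elements is joined to the identity by a path that minimizes both lengths.
For $S_0,S_1\in\B_\delta$,
$$
\gamma(\phi_{S_1}\phi_{S_0}^{-1})=\|\phi_{S_1}\phi_{S_0}^{-1}\|=\osc(S_1-S_0).
$$
\end{corAB}

\subsection{Theorem \ref{thm:C} and its consequences}

\begin{thmAB}\label{thm:C}
\textup{(1)} There is a spherically monotone form on
$\CP^5\times\CP^7\times\mathbb T^4$ with $\lambda=1$ and $\sigma\ge3$ that has
the following property. For every $\ell>1$ there are a Darboux chart and a
nondegenerate engulfable $\phi=\phi_S$ with
$$
\gamma(\phi)\le\|\phi\|<\osc S<\ell .
$$
\textup{(2)} On a closed surface of positive genus there are nondegenerate
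$\phi=\phi_S$, arbitrarily $C^\infty$-close to the identity, for which
$A(\phi;1)$, as defined in \cite[\S1.2]{Sp}, differs from $\osc S$.
\end{thmAB}

Taking $\ell=3/2$ in (1) contradicts Theorem B and Corollaries C and D of
\cite{Sp}. Letting $\ell$ approach $1$ shows that $\lambda$ cannot be increased
in Theorem \ref{thm:A}. The shorter path is constructed by hand, without Floer
theory. Part (2) explains why the homological area is absent from
Theorem \ref{thm:A}.

Several ideas below are borrowed. The control of short loops through the Seidel
element is McDuff's \cite{M1}, and the algebra in Proposition \ref{prop:loops} is
a quantitative form of \cite[\S2.1]{M2}. Comparison with a function having the
same extremum appears in Oh \cite{O1} and Kerman and Lalonde \cite{KL}. The
Hamilton--Jacobi equation and the tracking of a selector through the action
spectrum go back, in this context, to \cite{BP}. Zehnder \cite{Z} used irrational
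tori to remove closed orbits. We know of no earlier version of
Theorem \ref{thm:C}.

\section{Short loops}\label{sec:loops}

Let $QH^*(M)$ be quantum cohomology over the field of series $\sum c_iT^{r_i}$
with $c_i\in\mathbb Q$ and real exponents $r_i\to-\infty$. Let $v(a)$ be the
largest exponent occurring in $a$, and let $\mu$ be Poincar\'e dual to a point.
The quantum product satisfies
\begin{equation}\label{eq:product}
v(a\cdot b-a\cup b)\le v(a)+v(b)-\sigma,\qquad \int_Ma\cdot b=\int_Ma\cup b.
\end{equation}
The first holds because a class with a nonzero Gromov--Witten invariant is
represented by a stable $J$-holomorphic map for every $J$. The second is the
fundamental class axiom.

We use the following properties of the spectral invariants $\rho(H;a)$,
$a\neq0$. See \cite{O2,O3,U} for (R1)--(R4) and \cite[\S2.2]{M2} for (R5).

\begin{itemize}
\item[(R1)] $\rho(0;a)=v(a)$ and $\rho(H;a)\le\rho(K;a)+E^+(K-H)$. Also
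$\rho(H\circ\theta;a)=\rho(H;a)$ for Hamiltonian diffeomorphisms $\theta$.
\item[(R2)] $\rho(H\#K;a\cdot b)\le\rho(H;a)+\rho(K;b)$.
\item[(R3)] For a Morse function $f$ and all small $\e>0$,
$\rho(\e f;\mu)=-\e\max f$. (The Floer complex of $\e f$ is the Morse complex of
$-\e f$.)
\item[(R4)] If $\lambda>0$, then $\rho(H;\mu)$ is the action
$-\int w^*\omega-\int H_t(z(t))\,dt$ of a capped one-periodic orbit $(z,w)$.
\item[(R5)] If $G$ generates a loop, there is an invertible $a$, its Seidel
element, with $\rho(G;b)=v(a\cdot b)$ and $\rho(\overline G;b)=v(a^{-1}\cdot b)$
for all $b\ne0$.
\end{itemize}

By (R1) we always have $\rho(H;\mu)\ge-E^+(H)$. Call $H$ \emph{sharp} if equality
holds.

\begin{prop}\label{prop:loops}
If $H$ and $\overline H$ are sharp and $\|H\|\le\sigma/2$, then
$\gamma(\phi_H^1)=\|\phi^1_H\|=\|H\|$.
\end{prop}

\begin{proof}
Suppose that $\phi^1_K=\phi^1_H$ and $\gamma(K)<\|H\|$. Then $G=K\#\overline H$
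generates a loop, and $\overline G=H\#\overline K$. Let $a$ be its Seidel element
and $b=a^{-1}$. By (R5) and (R2),
$$
v(a)+v(b)=\gamma(G)\le\gamma(K)+\gamma(H)<\sigma .
$$
Let $a_0,b_0$ be the coefficients of $1\in H^0(M)$ in $a,b$. Since $a\cdot b=1$,
\eqref{eq:product} gives $v(1-a_0b_0)<0$, so $v(a_0)+v(b_0)=0$. It also gives
$\int_Ma\cdot\mu=a_0$, so $v(a\cdot\mu)\ge v(a_0)$, and likewise for $b$. Hence
\begin{align*}
0&\le\rho(G;\mu)+\rho(\overline G;\mu)\\
&\le\rho(K;1)+\rho(\overline H;\mu)+\rho(H;\mu)+\rho(\overline K;1)
=\gamma(K)-\|H\|,
\end{align*}
a contradiction. Thus $\|H\|\le\gamma(\phi_H^1)\le\|\phi^1_H\|\le\|H\|$.
\end{proof}

\section{The Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}}

Fix a Riemannian distance $d$ on $M$.

\begin{lemma}\label{le:compare}
There is $c>0$ such that $H$ is sharp whenever some $x\in M$ satisfies
$0\le H_t(x)-H_t(y)\le c\,d(x,y)^2$ for all $t$ and $y$.
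\end{lemma}

\begin{proof}
Choose a Morse function $f$ with a unique global maximum $f(x_0)=0$. By (R3) we
may scale it so that $\rho(f;\mu)=0$. For each $x$ choose a Hamiltonian
diffeomorphism $\theta_x$ sending $x$ to $x_0$. As $M$ is compact, these can be
taken uniformly bi-Lipschitz. Then $f\circ\theta_x\le-c\,d(x,\cdot)^2$ with $c>0$
independent of $x$. The hypothesis gives $f\circ\theta_x-H_t\le-\max H_t$, and
(R1) gives $\rho(H;\mu)\le-E^+(H)$.
\end{proof}

\begin{lemma}\label{le:HJ}
Suppose $S_t=S_0+tS$ is admissible for $0\le t\le1$, and define diffeomorphisms
$\alpha_t,\beta_t$ by $\Phi^{-1}(q,dS_t(q))=(\alpha_t(q),\beta_t(q))$. Then
$\phi^t=\phi_{S_t}\phi_{S_0}^{-1}$ is the flow of $H$, where
$$
H_t=S\circ\beta_t^{-1},\qquad \overline H_t=-S\circ(\phi_{S_0}\alpha_t)^{-1}.
$$
In particular $\|H\|=\osc S$. For $t>0$ the fixed points of $\phi^t$ are the
points $\beta_0(q)$ with $dS(q)=0$. For these $q$, both $\alpha_t(q)$ and
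$\beta_t(q)$ are independent of $t$.
\end{lemma}

\begin{proof}
Pulling back the symplectic forms to $[0,1]\times M$ gives
$\beta^*\omega-\alpha^*\omega=dt\wedge dS$. Contract with the velocity of a curve
$t\mapsto(t,\alpha_t^{-1}(x))$, along which $\alpha$ is constant. This shows that
the vector field $X_t$ generating $\phi_{S_t}=\beta_t\alpha_t^{-1}$ satisfies
$\beta_t^*\,\omega(X_t,\cdot)=dS$, which gives both formulas. The last assertions
hold because $\gra dS_t$ meets $\gra dS_0$ exactly over the critical points
of $S$.
\end{proof}

Let $q$ be a maximum point of $S$, let $x=\beta_0(q)$, and let $\kappa$ be a
Lipschitz constant for all the $\beta_t^{-1}$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
0\le H_t(x)-H_t(y)\le\tfrac12\kappa^2\,\|\nabla^2S\|_{C^0}\,d(x,y)^2 .
\end{equation}
The same holds for $\overline H$, using a minimum point of $S$ and the maps
$(\phi_{S_0}\alpha_t)^{-1}$.

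\step{Proof of Theorem \ref{thm:A}\,\textup{(1)} and Corollary \ref{cor:B}.}
Let $S_0,S_1\in\B_\delta$ and $S=S_1-S_0$. For small $\delta$, every $S_t$ is
admissible, $\alpha_t$ and $\beta_t$ are $C^1$-close to the identity, and
$\osc S\le\sigma/2$. By \eqref{eq:taylor} and Lemma \ref{le:compare}, $H$ and
$\overline H$ are sharp. Proposition \ref{prop:loops} gives the distance formula,
and $S_0=0$ gives \eqref{eq:main}.

It remains to check openness. A Hamiltonian diffeomorphism $C^1$-close to
$\phi_{S_0}$ corresponds to a closed one-form $C^1$-close to $dS_0$. This form is
exact because the flux group is discrete \cite{On}. \qed

\step{Proof of Theorem \ref{thm:A}\,\textup{(2)}.}
We may assume that $S$ is not constant, so $\lambda>0$. Apply Lemma \ref{le:HJ}
with $S_0=0$. For $0<\tau\le1$ put
$$
H^\tau_t=\tau H_{\tau t},\qquad m(\tau)=-\rho(H^\tau;\mu)/\tau .
$$
By (R1), $m$ is continuous with values in $[\min S,\max S]$. By \eqref{eq:taylor}
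and Lemma \ref{le:compare}, $m(\tau)=\max S$ for small $\tau$.

The one-periodic orbits of $H^\tau$ are constant. So (R4) gives
$\tau m(\tau)=\tau S(q)+\omega(A)$ for a critical point $q$ of $S$ and some
$A\in\pi_2(M)$. If $\tau<1$, then $|\omega(A)|\le\tau\osc S<\lambda$, which forces
$\omega(A)=0$. Thus $m$ maps $(0,1)$ into the critical values of $S$, and it is
constant by Sard's theorem. Hence $m(1)=\max S$, that is, $H$ is sharp. The same
argument applies to $\overline H$, and Proposition \ref{prop:loops} completes the
proof. \qed

\section{The Proof of Theorem \ref{thm:C}}

For part (1) we construct a path without closed trajectories that can be
shortened. The following lemma then supplies the chart.

\begin{lemma}\label{le:chart}
Let $S=\kappa\circ f$, where $f:M\to\R$ is smooth and $\kappa$ is smooth,
nondecreasing, and locally constant near the critical values of $f$. Let
$\psi_t$, $t\in\R$, be an isotopy supported in a fixed compact subset of
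$\{dS\ne0\}$, with $\psi_0=\id$. Let $\phi^t$ be the flow of $S\circ\psi_t^{-1}$.
Assume that $t\mapsto\phi^t(x)$ is injective on $[0,1]$ whenever $dS(x)\ne0$.
Then there is a Darboux chart, with $\V$ fiberwise convex, in which
$\phi^t=\phi_{tS}$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Let $K=\bigcup_{0\le t\le1}\gra(t\,dS)$. The critical points of $S$ are fixed by
$\psi_t$ and $\phi^t$, so
$$
j(q,t\,dS(q))=\big((\phi^t)^{-1}\psi_t(q),\ \psi_t(q)\big)
$$
is well defined on $K$. It maps $\gra(t\,dS)$ onto the graph of $\phi^t$, and it
is injective by assumption.

Over $\{df\ne0\}$ the set $K$ lies in the coisotropic submanifold
$N=\{(q,s\,df(q)):df(q)\neq0,\ s\in\R\}$, with $s=t\kappa'(f(q))$. Where
$dS(q)\ne0$, the formula above with $t\in\R$ defines $j$ on $N$. Near a point
$(q_0,0)\in N$ with $dS(q_0)=0$ we have $\psi_t=\id$, and the formula becomes
$j(q,s)=(\phi_f^{-s}(q),q)$. So $j$ extends smoothly to a neighborhood of
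$K\cap N$ in $N$.

The extension is an immersion, since the relevant Hamiltonian vector fields do
not vanish. It pulls $-\omega\oplus\omega$ back to $dt\wedge dS=ds\wedge df$,
which is $d\Lambda|_N$. Counting dimensions, its image is coisotropic. By the
coisotropic neighborhood theorem \cite{Go}, $j$ extends to a symplectic embedding
of a neighborhood in $T^*M$ of the compact part of $K$ over
$\operatorname{supp}dS$.

The rest of $K$ lies in the zero section, where $j(0_q)=(q,q)$. The relative form
of the Lagrangian neighborhood theorem \cite{W} extends our germ along the whole
zero section. We now have a symplectic map defined near the compact set $K$ and
injective on $K$. It embeds a thin fiberwise convex neighborhood $\V$ of $K$, and
$\Phi$ is its inverse.
\end{proof}

\subsection{Proof of part (1)}

\step{Step 1. The manifold.}
Give the lines in $\CP^5$ and $\CP^7$ areas $3$ and $4$. Let $\mathbb T^4$ be the
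quotient of $(\R^4,dx_1\wedge dx_2+dx_3\wedge dx_4)$ by the group generated by
$10\,\partial_{x_1}$ and a lattice in $\{x_1=0\}$ that meets the $x_2$-axis only
at $0$. The product $M$ has $c_1=2[\omega]$ on $\pi_2(M)$ and $\lambda=1$. The
product complex structure shows that $\sigma\ge3$. Put $r=|x_1|\in[0,5]$. Where
$0<r<5$ we have $X_r=\pm\partial_{x_2}$, and no trajectory of this field closes up.

The map $z\mapsto(\bar z,z)$ into a product of two lines embeds a symplectic
sphere in $\CP^5\times\CP^7$, with area $4-3=1$ and Chern number $8-6=2$. Its
normal bundle is therefore trivial, so it has a neighborhood $S^2\times B$ with
$B$ a small standard ball. Let $y$ be a multiple of $|w|^2$ on $B$ such that
$\{y\le2\}$ is compact. View $S^2$ as the unit sphere in $\R^3$, with north pole
$\np$ and total area $1$. The function $I=\frac12(1-\langle z,\np\rangle)$
generates a rotation of period $1$. The functions $I,y,r$ Poisson commute.

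\step{Step 2. An autonomous flow.}
Fix $1<L<\min(\ell,3/2)$. Let $a_0,a_1,a_2$ be smooth functions rising from $0$
to $1$, with positive derivative exactly on $(1,4)$, $(1,2)$ and $(3,4)$
respectively. Let $\chi(y)\in[0,1]$ equal $1$ exactly for $y\le1$ and vanish for
$y\ge2$. Define $F:M\to[-L,0]$ by
$$
F=-\chi(y)\big(I\,a_1(r)+(L-I)\,a_2(r)\big)-(1-\chi(y))\,L\,a_0(r).
$$
On the set $C=\{y\le1,\ 2\le r\le3\}$ we have $F=-I$, so $\phi_F^1$ is the
identity there. Outside $C$, the derivative $\partial_rF$ vanishes only where $F$
takes one of its extreme values $0$ and $-L$. Since $\partial_rF$ is conserved,
each trajectory outside $C$ is stationary or never closes up.

\step{Step 3. The twist.}
Let $u$ be an affine complex coordinate on the rectangle $\{0<y<1,\ 2<r<3\}$,
scaled so that the rectangle contains $\{|u|\le3\}$. Identify $\mathbb C$ with
the horizontal plane in $\R^3$. Let $Q(u)\in SO(3)$ be the rotation about the
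vector $u$ through the angle $\theta(|u|)$. Here $\theta$ is smooth,
$\theta(s)=s$ near $0$, $\theta'>0$ on $[0,1)$, and $\theta=\pi$ on $[1,\infty)$.
Then $n(u)=Q(u)\np$ is a local diffeomorphism for $|u|<1$ and equals $-\np$ for
$|u|\ge1$.

Put $\eta=1/5$. Choose a smooth map $z\mapsto\hat z$ of $S^2$ that commutes with
the rotation, preserves longitudes, is nondecreasing in $I$, moves points by at
most $\eta$, and collapses two caps $\{I\le\iota\}$ and $\{I\ge1-\iota\}$ to the
poles. Let $b(u)\in[0,1]$ equal $1$ for $|u|\le1$ and $0$ for $|u|\ge2$. Define
functions supported in $C$ by
$$
G_0=b(u)\big(1+\langle z,n(u)\rangle\big),\qquad
G=b(u)\big(1+\langle\hat z,n(u)\rangle\big),
$$
so that $|G-G_0|\le\eta$. Let $Z=\{|u|\le1,\ \iota\le I\le1-\iota\}\subset C$.
We need two facts.
\begin{itemize}
\item[(a)] Off the interior of $Z$, $G$ is a function of $I,y,r$ with
$\partial_IG\ge0$.
\item[(b)] For $s>0$, $G+sI$ has no critical point in $Z$.
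\end{itemize}
Fact (a) holds because $G$ is independent of $z$ in the caps and equals
$2b(u)I(\hat z)$ for $|u|\ge1$. At a critical point as in (b) we would have
$\partial_IG=-s<0$, hence $|u|<1$ by (a). There $n$ is a local diffeomorphism, so
$d_uG=0$ forces $\hat z=\pm n(u)$. But then $d_zG=0$, a contradiction.

For small $\e>0$ put
$$
f=F+\e G,\qquad H_t=f\circ\phi_F^{-t},\qquad\text{so that}\quad
\phi^t_H=\phi_F^t\,\phi_G^{\e t}.
$$
The maximum $2\e$ of $f$ is attained at $z=\np$, $u=0$. Thus
$\osc f=L+2\e\le2$.

\step{Step 4. The shortcut.}
If $V:\{|u|<3\}\to\R^3$ has compact support, the flow of $\langle z,V(u)\rangle$
preserves $u$ and rotates $z$ about $V(u)$ at a speed proportional to $|V(u)|$.
Composing two such time-one maps, we obtain a Hamiltonian diffeomorphism $g$,
supported in $C$, that preserves $u$ and acts on $z$ by $Q(u)R$ for $|u|\le2$.
Here $R$ is a fixed half-turn about a horizontal axis. Then $G_0\circ g=2b(u)I$,
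so $F+\e\,G_0\circ g$ takes values in $[-L,0]$.

Since $\phi_F^1$ is the identity on $C$, it commutes with $g$. Hence
$g^{-1}\phi^1_Hg=\phi_F^1\phi^\e_{G\circ g}$, which is generated by
$(F+\e\,G\circ g)\circ\phi_F^{-t}$. Therefore
\begin{equation}\label{eq:shortcut}
\|\phi_H^1\|\le\osc(F+\e\,G\circ g)\le L+2\eta\e .
\end{equation}

\step{Step 5. No closed trajectories.}
Put $\tau_0=1-\eta\e$. We claim that for small $\e$ every trajectory of $H$ is
injective on $[0,\tau_0]$, except those at the critical points of $f$.

Outside $Z$ we have $H_t=f$, a function of $I,y,r$. So $Z$ is invariant, as it
is also under $\phi_F^t$ and $\phi_G^t$. Step 2 handles the complement of $C$. On
$C\setminus Z$,
$$
X_f=-(1-\e\,\partial_IG)X_I+\e\,\partial_yG\,X_y+\e\,\partial_rG\,X_r .
$$
The three terms move the three factors at constant speeds. By (a), the first
turns $S^2$ at most once in unit time. The second turns $B$ less than once, and
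the third never closes up. This proves the claim outside $Z$.

Now suppose $x\in Z$ and $\phi_H^{t_1}(x)=\phi_H^{t_2}(x)$ with
$\tau=t_2-t_1\in(0,\tau_0]$. Then $x'=\phi_G^{\e t_1}(x)\in Z$ satisfies
$$
\phi_G^{\e\tau}(x')=\phi_I^{\tau}(x').
$$
The left side is within $O(\e\tau)$ of $x'$. Since $Z$ avoids the poles, the
distance from the right side to $x'$ is at least a constant times
$\min(\tau,1-\tau)$. For small $\e$ this forces $1-\tau=s\e$ with
$\eta\le s\le s_0$, where $s_0$ is independent of $\e$. As
$\phi_I^\tau=\phi_I^{-s\e}$, expanding both sides gives
$(X_G+sX_I)(x')=O(\e)$. But $|X_G+sX_I|$ has a positive lower bound on the
compact set $Z\times[\eta,s_0]$, by (b). This proves the claim.

\step{Step 6. Conclusion.}
For small $\e$ the critical points of $f$ in $C$ lie over the poles of $S^2$. So
the critical values of $f$ lie in $\{-L\}\cup[-1,-1+2\e]\cup[0,2\e]$. If
$2\e<\iota$, they avoid $f(Z)\subset[-1+\iota,-\iota+2\e]$. They form a compact
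set of measure zero, so there is a smooth $\kappa$ with $0\le\kappa'\le1$,
$\kappa'=0$ near the critical values, $\kappa'=1$ near $f(Z)$, and
$\osc(f-\kappa\circ f)\le\eta\e$.

Put $S=\tau_0\,\kappa\circ f$, and let $\phi^t$ be the flow of
$$
S\circ\phi_F^{-\tau_0t}=\tau_0\,\kappa\circ H_{\tau_0t}.
$$
On $Z$ this flow is $\phi_H^{\tau_0t}$. Outside $Z$ it follows the trajectories
of $f$, with speed multiplied by $\tau_0\kappa'\le\tau_0$. By Step 5, its
trajectories through $\{dS\neq0\}$ are injective on $[0,1]$.

The function $S$ is rotation invariant on $C\setminus Z$. So the Hamiltonian
above equals $S\circ\psi_t^{-1}$, where $\psi_t$ is the rotation
$\phi_F^{\tau_0t}$ with its angle cut off by an invariant function equal to $1$
on $Z$ and supported near $Z$. Lemma \ref{le:chart} gives a chart in which
$\phi^1=\phi_S$ is engulfable. By \eqref{eq:shortcut} and the triangle inequality,
\begin{align*}
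\|\phi_S\|&\le\|\phi_H^1\|+(1-\tau_0)\osc f+\osc(f-\kappa\circ f)
\le L+5\eta\e=L+\e,\\
\osc S&\ge\tau_0\,(L+2\e-\eta\e)\ge L+2\e-3\eta\e=L+\tfrac75\e .
\end{align*}
Also $\osc S\le L+2\e<\ell$ for small $\e$.

Finally, let $S'$ be a Morse function $C^\infty$-close to $S$. Then $\phi_{S'}$
is nondegenerate and engulfable in the same chart. By Lemma \ref{le:HJ},
$\|\phi_{S'}\phi_S^{-1}\|\le\osc(S'-S)$, so the strict inequalities persist. \qed

\subsection{Proof of part (2)}

Choose a Morse function $F$ on the surface with a unique global minimum $x_-$, a
unique global maximum $x_+$, and a regular level circle $\Gamma$ with the
following properties. It bounds a disc $D$ containing $x_+$ but not $x_-$, and
$F$ \emph{increases} as one leaves $D$ across $\Gamma$. For instance, let $x_+$
be a tall peak inside a crater. After scaling $F$ down, $\phi=\phi_F^1=\phi_S$ is
nondegenerate and all one-periodic orbits are constant. Lemma \ref{le:compare},
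Proposition \ref{prop:loops} and Theorem \ref{thm:A} give
$\osc F=\|\phi\|=\osc S$.

In \cite{Sp}, $A(\phi;1)$ is obtained by taking infima and suprema of energies of
broken solutions of
$$
\partial_\tau v+J_t(\partial_tv-X_F)=0,\qquad v:\R\times S^1\to M .
$$
Using another Hamiltonian for $\phi$ amounts to changing $J_t$. Since
$\pi_2(M)=0$, a solution running from $y_-$ to $y_+$ has energy $F(y_+)-F(y_-)$.
There are finitely many such values, so it suffices to show that $\osc F$ never
occurs. A broken solution of that energy runs from $x_-$ to $x_+$. It therefore
contains a cylinder $v$ with $y_-\notin D$ and $y_+\in D$.

Replace $\Gamma$ by a nearby level circle transverse to $v$, and put
$\Omega=v^{-1}(D)$. Let $\nu$ be the outward normal to the compact curve
$\partial\Omega$, so that $i\nu$ is its positive tangent. The form
$Y=dv-X_F\,dt$ satisfies $Y(i\nu)=J_tY(\nu)$. Since $X_F$ is tangent to $\Gamma$,
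the vector $Y(\nu)$ points out of $D$ and $Y(i\nu)$ is tangent to $\Gamma$. As
$\omega(Y(\nu),Y(i\nu))>0$, the latter is positively oriented along $\partial D$.
On the other hand, $X_F$ is negatively oriented, because $F$ increases outward.
So the one-form $\vartheta$ on $\Gamma$ with $\vartheta(X_F)=1$ satisfies
$$
\int_{\partial\Omega}v^*\vartheta-\int_{\partial\Omega}dt<0 .
$$
The first integral vanishes, since $v$ extends to a map $S^2\to M$ and such a map
has degree zero. The second equals $-1$, since $\Omega$ contains the positive end
of the cylinder and misses the negative end. This is a contradiction. \qed

\bigskip
\begin{center}\textsc{Concluding Remarks}\end{center}
\smallskip

The constant $\sigma/2$ in Theorem \ref{thm:A} is optimal as well. On the sphere
of area $1$ we have $\sigma=\lambda=1$. Apply Lemma \ref{le:chart} with
$f=\tau I$, $\frac12<\tau<1$, $\psi_t=\id$, and $\kappa$ uniformly close to the
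identity with $\kappa'\le1$. The result is engulfable with $\osc S$ close to
$\tau$. The opposite rotation shows that its Hofer norm exceeds $1-\tau$ by
arbitrarily little.

One unjustified step in \cite{Sp} is the list of ends of the one-dimensional
moduli space in its Section 3. There the middle piece of a broken trajectory is
taken to lie in $\U$, which compactness does not provide.

The example of Theorem \ref{thm:C}\,(1) has minimal Chern number $2$. It is thus
consistent with Lalonde's minimality criterion \cite[Corollary 3.3]{La}, which
requires that number to lie outside $[1,\frac12\dim M]$. It appears to be
incompatible with Theorem A of the preprint \cite{O4}.

We have not treated the case in which $\U$ is a very thin neighborhood of the
diagonal, $\osc S>\lambda$, and $S\notin\B_\delta$. The charts in our example are
not thin, and we do not claim that \eqref{eq:main} fails in that case. Oh's
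localization \cite{O5} concerns this setting.

\end{document}
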